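\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tor}{tor}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\Gammabar}{{\overline\Gamma}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bmm}{{\mathbf m}}
\newcommand{\bx}{{\mathbf x}}
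\newcommand{\bz}{{\mathbf z}}

\begin{document}

\title[Ad\`elic closures over global function fields]{The ad\`elic closure of a Drinfeld module over a global function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a Drinfeld module over a global function field $K$, let $\Gamma\subseteq K^g$ be a finitely generated submodule, and let $X\subseteq\bG_a^g$ be a subvariety. We study the equality $X(\A_K)\cap\Gammabar=\overline{X(K)\cap\Gamma}$ proposed by Ghioca and Scanlon. When $\Phi$ is defined over the constant field $\F_q$ of $K$, we show that it holds for all $X$ and $\Gamma$ if and only if some $\Phi_a$ is a polynomial over $\F_p$ in the $q$-power Frobenius whose lowest exponent is positive and divides the others. For $X$ containing no positive dimensional coset, it holds for all ordinary or supersingular isotrivial modules, and it can fail for every other rank and height. In generic characteristic we prove it for all $X$ when the coordinates of $\Gamma$ span a module of rank one over $\End(\Phi)$.
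\end{abstract}

\maketitle

\section{Introduction}

Suppose that a system of polynomial equations over a global field $K$ is to be solved in a prescribed set $\Gamma$ of rational points. A necessary condition is that it can be solved in $\Gamma$ to arbitrary precision at any finite set of places. For finitely generated multiplicative groups, the sufficiency of this condition is a conjecture going back to Skolem. In ad\`elic terms, let $X$ be the variety defined by the system, let $\A_K$ be the ring of ad\`eles of $K$ with finitely many places omitted, and write a bar for ad\`elic closure. Every limit of solutions lies in $X(\A_K)\cap\Gammabar$, so the best local-global principle one can hope for is
\begin{equation}\label{GS}
X(\A_K)\cap\Gammabar=\overline{X(K)\cap\Gamma}.
\end{equation}

For subvarieties of abelian varieties over function fields, Poonen and Voloch \cite{PV} proved \eqref{GS} under hypotheses which were later weakened by Creutz and Voloch \cite{CV} and by Creutz \cite{Creutz}. All of these results make a non-isotriviality assumption. Sun obtained results for almost isotrivial semiabelian varieties under a condition on $X$ \cite{Sun}, and for points with coordinates in a multiplicative group of rank one \cite{Sun2}.

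Ghioca and Scanlon \cite{GS} took up the case where $X\subseteq\bG_a^g$ and $\Gamma$ is a finitely generated module for a Drinfeld module $\Phi$. They proved that $X(\A_K)\cap\Gammabar=X(K)\cap\Gamma$ in two situations. In the first, $\Phi$ has generic characteristic and $K$ is transcendental over $\F_p(t)$. In the second, $\Phi$ has special characteristic, is not isotrivial and has finite separable $t$-power torsion, $\Gamma$ equals its divisible hull in $K^g$, and $X$ contains no translate of a positive dimensional algebraic subgroup. At the end of \cite[Section 2]{GS} they proposed \eqref{GS} as the general form of their theorem and singled out two missing cases. One is that of isotrivial modules, where they expected the full result to hold. The other is that of generic characteristic over a global field, which they considered inaccessible to the available methods.

This paper treats these two cases. For modules with constant coefficients we determine exactly when \eqref{GS} holds, with no hypothesis on $X$ or $\Gamma$ (Theorem~\ref{classification}). The answer is not always positive. Even for the varieties $X$ allowed in \cite{GS}, the equality holds for all isotrivial modules of rank $r$ and height $h$ precisely when $h=1$ or $h=r$ (Theorem~\ref{cosetfree}). In generic characteristic we prove \eqref{GS} over global fields for every $\Phi$ and every $X$, provided that the coordinates of $\Gamma$ have rank one (Theorem~\ref{generic}). We do not know how to remove this last condition.

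The main difficulty in the isotrivial case is that $\Gamma$ need not be stable under Frobenius. Ghioca and Yang \cite{GY} showed that the same feature complicates the Mordell--Lang problem for semiabelian varieties. Here it turns the question into one about exponential equations whose unknowns are the exponents of Frobenius. These equations obey a local-global principle for solutions in $\Z$, but we need solutions in $\N$, and whether those exist depends on the height of $\Phi$.

Section~\ref{statements} contains the notation and the statements, and Section~\ref{sec generic} treats generic characteristic. In Section~\ref{sec stable} we prove a local-global principle for Frobenius-stable groups. We use it in Section~\ref{sec positive} to prove the positive assertions about isotrivial modules. The counterexamples are constructed in Section~\ref{sec negative}.

\section{Statement of the results}\label{statements}

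Let $\F$ be a finite field of characteristic $p$, let $R=\F[t]$, and let $\N=\{0,1,2,\dots\}$. We write $\End_K(\bG_a)=K\{\tau\}$, where $\tau(x)=x^p$. A Drinfeld module is a ring homomorphism $\Phi\colon R\to K\{\tau\}$ such that $\Phi_t$ is not a scalar. It acts diagonally on $\bG_a^g$. Its \emph{rank} $r$ is defined by $\deg\Phi_t(x)=(\#\F)^r$, and $\End(\Phi)$ is the centralizer of $\Phi(R)$ in $\Kbar\{\tau\}$.

The module has \emph{generic characteristic} if the derivative $a\mapsto\Phi_a'$ is injective. Otherwise its kernel is generated by a prime $\mathfrak p$, and $\Phi_{\mathfrak p}$ has inseparable degree $\#(R/\mathfrak p)^h$ for an integer $1\le h\le r$, the \emph{height}. Then $\Phi$ is \emph{ordinary} if $h=1$ and \emph{supersingular} if $h=r$. It is \emph{isotrivial} if $\lambda^{-1}\Phi\lambda$ has coefficients in a finite field for some $\lambda\in\Kbar^*$.

Except in Proposition~\ref{discrete}, $K$ is a global function field with constant field $\F_q$, and $F$ is the $q$-power Frobenius. We fix a nonempty finite set $S$ of places which contains the poles of $\Phi_t'$; in special characteristic there are no such poles. Let $\OO=\OO_S$ be the ring of $S$-integers, let $\widehat\OO=\prod_{v\notin S}\OO_v$, and let $\A_K$ be the restricted product of the $K_v$ for $v\notin S$. Subvarieties are closed, defined over $K$, and possibly reducible.

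\begin{thm}\label{generic}
Let $\Phi$ be a Drinfeld module of generic characteristic over $K$, and let $\Gamma\subseteq K^g$ be a finitely generated $\Phi(R)$-submodule. Assume there is $x\in\Kbar$ such that each coordinate $z$ of each point of $\Gamma$ satisfies $\Phi_a(z)\in\End(\Phi)\,x$ for some nonzero $a\in R$. Then \eqref{GS} holds for every subvariety $X\subseteq\bG_a^g$.
\end{thm}

The rank of $\Gamma$ itself is not restricted: the theorem applies to every submodule of $(\Phi(R)x)^g$ with $x\in K$.

\begin{thm}\label{classification}
Let $\Phi\colon R\to\F_q\{\tau\}$ be a Drinfeld module defined over the constant field of $K$. The following are equivalent.
\begin{enumerate}
\item[(i)] Equality \eqref{GS} holds for every $g$, every subvariety $X\subseteq\bG_a^g$ and every finitely generated $\Phi(R)$-submodule $\Gamma\subseteq K^g$.
\item[(ii)] For all such $X$ and $\Gamma$, if $X(\A_K)\cap\Gammabar\ne\emptyset$ then $X(K)\cap\Gamma\neq\emptyset$.
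\item[(iii)] There are $a\in R$, integers $e,d\ge1$, and $b_2,\dots,b_d\in\F_p$ such that
$$\Phi_a=F^e+b_2F^{2e}+\cdots+b_dF^{de}.$$
\end{enumerate}
\end{thm}

Call $X$ \emph{coset-free} if, over $\Kbar$, it contains no translate of a positive dimensional algebraic subgroup.

\begin{thm}\label{cosetfree}
\textup{(a)} Let $\Phi$ be an isotrivial Drinfeld module over $K$, and let $\Gamma\subseteq K^g$ be a finitely generated $\Phi(R)$-submodule. If $\Phi$ is ordinary, then \eqref{GS} holds for every coset-free $X$. If $\Phi$ is supersingular, then it holds for every $X$.

\textup{(b)} Suppose $\F\subseteq K$ and $1<h<r$. Let $T$ be the $\#\F$-power Frobenius, and let $\Phi$ be the module of rank $r$ and height $h$ with $\Phi_t=T^h+T^{h+1}+\cdots+T^r$. Then there are a coset-free $X$ and a finitely generated $\Phi(R)$-module $\Gamma$ with $X(\A_K)\cap\Gammabar\neq\emptyset$ and $X(K)\cap\Gamma=\emptyset$.
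\end{thm}

All three theorems reduce to statements about congruences.

\begin{defi}
Let $G$ be $\bG_a^g$ or $\bG_m^g$, and let $X\subseteq G$ be the zero set of a finite set $E\subset K[G]$. We say that $X$ \emph{meets} a set $Y\subseteq G(K)$ \emph{locally} if there is a nonempty finite set $S'$ of places with $E\subset\OO_{S'}[G]$ and $Y\subseteq G(\OO_{S'})$ such that the equations $E$ have a common solution in $Y$ modulo each nonzero ideal of $\OO_{S'}$.
\end{defi}

By the Nullstellensatz this does not depend on $E$. It is preserved when $S'$ is enlarged or $K$ is replaced by a finite extension. If $X$ meets a finite union locally, then it meets one of its members locally, as one sees by multiplying ideals.

\begin{prop}\label{reduction}
Let $\Gamma\subseteq K^g$ be a finitely generated $\Phi(R)$-submodule. Suppose that $X$ meets every coset in $\Gamma$ of a submodule of $\Gamma$ which it meets locally. Then \eqref{GS} holds. Also, if $X$ meets $\Gamma$ locally with $S'=S$, then $X(\A_K)\cap\Gammabar\ne\emptyset$.
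\end{prop}

\begin{proof}
For $v\notin S$ the derivative $\Phi_t'$ is $v$-integral, so all small balls about $0$ in $K_v$ are $\Phi(R)$-stable. So is $\OO_v$ for almost all $v$. Hence the open $\Phi(R)$-submodules $U\subseteq\A_K^g$ form a basis of neighborhoods of $0$. If $y\in X(\A_K)\cap\Gammabar$, then $\Gamma\cap(y+U)$ is a coset of $\Gamma\cap U$ with $y$ in its closure. Thus $X$ meets it locally, and hence meets it. This proves one inclusion in \eqref{GS}, and the other holds because $X(\A_K)$ is closed. The last assertion follows from the compactness of $\Gammabar\subseteq\widehat\OO^g$.
\end{proof}

The theorems of \cite{GS} are stated for fields of higher transcendence degree. The following routine specialization argument shows that no hypothesis on $\Phi$, $X$ or $\Gamma$ is needed there, so global fields are the essential case.

\begin{prop}\label{discrete}
Let $K$ be the function field of a positive dimensional normal projective variety $V$ over a field $k$ which is finite or a global function field. Assume that $K$ has transcendence degree at least $2$ over $\F_p$, and form $\A_K$ from a cofinite set $\Omega$ of prime divisors of $V$. Then for any Drinfeld module over $K$, every finitely generated submodule $\Gamma\subseteq K^g$ is discrete in $\A_K^g$. In particular $X(\A_K)\cap\Gammabar=X(K)\cap\Gamma$ for all $X$.
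\end{prop}

\begin{proof}
We may take $g=1$ and discard the places at which $\Phi$ or $\Gamma$ is not integral. It suffices to show that each nontorsion $z\in\Gamma$ has nontorsion reduction at some $v\in\Omega$. Indeed, by induction on the rank, finitely many reduction maps then have finite common kernel.

Let $W$ be a normal projective model of $K$ over $\F_p$ which equals $V$ if $k$ is finite, and otherwise is fibered over the curve of $k$ with generic fiber $V$. The set $\Phi(R)z$ is infinite, while the spaces $H^0(W,\OO(D))$ are finite. So its pole orders are unbounded along some prime divisor $w$ of $W$. Write $\Phi_t=\sum_{i\le n}c_i\tau^i$ with $c_n\ne0$. After replacing $z$ by some $\Phi_a(z)$, the quotients of $z$ and of the $c_iz^{p^i}$ ($i<n$) by $c_nz^{p^n}$ vanish along $w$. Choose a closed point $P\in w$ at which they are regular.

Infinitely many prime divisors pass through $P$, and all but finitely many lie in $\Omega$. Take one, $v$, at which $z$ and $c_n$ are units, and a valuation of its residue field centered at $P$. For this valuation the reductions of the $\Phi_{t^m}(z)$ have strictly increasing absolute values.
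\end{proof}

\begin{remark}
The hypothesis on $X$ in the ordinary case of Theorem~\ref{cosetfree} cannot be dropped, and the truth of \eqref{GS} can depend on the constant field. Let $p$ be odd, $R=\F_p[t]$, and $\Phi_t=\tau(\tau-1)^2(\tau+1)$. This module is ordinary, and it satisfies (iii) when $q=p$. When $q=p^2$ it does not. Indeed, a polynomial in $\tau^2$ vanishes to the same order at $\tau=1$ and $\tau=-1$, whereas for nonzero $a\in tR$ the orders of $\Phi_a$ are $2m$ and $m$ with $m\ge1$. (For this kind of multiplicity argument see \cite{BWZ}.)

We leave open the case of generic characteristic over a global field when the coordinates of $\Gamma$ have rank at least two. The proof of Theorem~\ref{generic} uses the large modulus $\Phi_N(x)$. With several generators one would have to use the greatest common divisor of the $\Phi_N(x_i)$, for which we have no comparable lower bound. Non-isotrivial modules of special characteristic over global fields are not treated here.
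\end{remark}

\section{Proof of Theorem~\ref{generic}}\label{sec generic}

In this section $\Phi$ has generic characteristic. If its coefficients lie in $\OO$, then $\OO/I$ is a finite $R$-module for every nonzero ideal $I$. Hence the profinite completion $\widehat R$ acts on $\widehat\OO$. It also acts on the torsion module $\Phi_{\tor}=\bigcup_{N\ne0}\Phi[N]\subset\Kbar$. We write $\Phi_b$ for both actions of $b\in\widehat R$.

\begin{prop}\label{independence}
Assume that $\Phi$ has coefficients in $\OO$, and let $x\in\OO$ be nontorsion. Let $1,b_1,\dots,b_n\in\widehat R$ be linearly independent over $R$. Then
$$f(\Phi_{b_1}(x),\dots,\Phi_{b_n}(x))\neq0\quad\text{in }\widehat\OO$$
for every nonzero $f\in\OO[Z_1,\dots,Z_n]$.
\end{prop}

The plan is to work at primes where $x$ becomes torsion and then bound a greatest common divisor. It comes from the work of Bartolome, Bilu and Luca \cite{BBL} on Skolem's conjecture in rank one over number fields. They rely on the Subspace Theorem; here an auxiliary polynomial suffices.

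\begin{proof}
Suppose that the value is $0$, so that $f$ is not constant. Enlarge $S$ so that the leading coefficient of $\Phi_t$ and the nonzero coefficients of $f$ are units. Then $\Phi_{\tor}$ lies in the integral closure $\overline\OO$ of $\OO$ in $\Kbar$. For $\xi\in\Phi_{\tor}$ put
$$P(\xi)=(\xi,\Phi_{b_1}(\xi),\dots,\Phi_{b_n}(\xi)).$$
We regard $f$ as a polynomial in $Z_0,\dots,Z_n$.

\emph{Step 1: $x-\xi$ divides $f(P(\xi))$ in $\overline\OO$.} Take $N\ne0$ with $\Phi_N(\xi)=0$, and $a_j\in R$ with $a_j\equiv b_j\pmod N$. Then $\Phi_{b_j}(x)-\Phi_{a_j}(x)\in\Phi_N(x)\widehat\OO$. So $\Phi_N(x)$ divides $f(\Phi_{a_1}(x),\dots,\Phi_{a_n}(x))$ in $\OO$. Now reduce modulo $x-\xi$.

\emph{Step 2: proper subvarieties contain few points $P(\xi)$.} First, the group $P(\Phi_{\tor})$ is Zariski dense in $\bG_a^{n+1}$. Otherwise it is killed by a nonzero additive polynomial $\sum_j\lambda_j(Z_j)$. Let $R$ act on $M=\Kbar\{\tau\}$ by composition on the right. Division with remainder by $\Phi_t$ shows that $M$ is a free $R$-module. Since $\Phi_N$ is separable, an element of $M$ which kills $\Phi[N]$ lies in $M\Phi_N$. Hence, with $b_0=1$, we have $\sum_j\lambda_j\otimes b_j=0$ in $M\otimes_RR/N$ for every $N\neq0$. Taking coordinates in a basis of $M$ gives a nontrivial $R$-linear relation among the $b_j$, a contradiction.

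For a closed set $Y\subseteq\Kbar^{n+1}$, let $\delta(Y)$ be the upper limit of the proportion of $\xi\in\Phi[N]$ with $P(\xi)\in Y$, where the $N$ are ordered by divisibility. We claim that $\delta(Y)=0$ if $Y$ is proper. If not, take an irreducible counterexample of least dimension. Subgroups of finite index in $P(\Phi_{\tor})$ are dense, so none of them stabilizes $Y$. Thus for any $m$ there are $m$ distinct translates of $Y$ by points of $P(\Phi_{\tor})$. For sufficiently divisible $N$ they contain equally many points of $P(\Phi[N])$, and their pairwise intersections have $\delta=0$. So $m\delta(Y)\le1$ for all $m$, which proves the claim.

\emph{Step 3: $x-\xi$ is often far from a unit.} Normalize the absolute values of $K$ so that the product formula holds, and extend those in $S$ to $\Kbar$. For $\beta\ne0$ in a finite extension $L/K$, put
$$\nu(\beta)=\frac1{[L:K]}\sum_{v\in S}\log|\mathrm{N}_{L/K}\beta|_v .$$
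This is a homomorphism on $\Kbar^*$, nonnegative on $\overline\OO\setminus\{0\}$. Torsion points are bounded at each $v$, so $\nu(x-\xi)\le C_1$ for a constant $C_1$. Also
$$\sum_{\xi\in\Phi[N]}\nu(x-\xi)=\nu(\Phi_N(x)).$$

The infinite set $\Phi(R)x\subset\OO$ is unbounded at some $v_0\in S$. At this place the leading term of $\Phi_t$ eventually dominates along the orbit of $x$. So there is $\eta>0$ with $\log|\Phi_N(x)|_{v_0}\ge3\eta\,\#\Phi[N]$ for all $N$ of large degree.

Fix $N_0\neq0$ and consider the elements $N=N_0(t^m+t^i)$ for $0\le i\le\#S$. The differences between the corresponding values $\Phi_N(x)$ are nonzero and independent of $m$. Hence there is $\epsilon>0$, independent of $m$, such that at each $v\in S$ at most one of these values has absolute value less than $\epsilon$. For large $m$ it follows that one of these $N$ satisfies $\nu(\Phi_N(x))\ge2\eta\,\#\Phi[N]$. For this $N$, the proportion of $\xi\in\Phi[N]$ with $\nu(x-\xi)\ge\eta$ is at least $\eta/C_1$. Since $N_0$ was arbitrary, Step 2 shows that
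\begin{equation}\label{dense}
\{P(\xi):\nu(x-\xi)\ge\eta\}\text{ is Zariski dense in }\bG_a^{n+1}.
\end{equation}

\emph{Step 4: the auxiliary polynomial.} Let $k$ be a large integer and $D=k^3$. Implied constants will not depend on $k$. Let $d=\deg\Phi_t(Z)$. For $j=\sum j_id^i$ written in base $d$, put $e_j(Z)=\prod_i\Phi_{t^i}(Z)^{j_i}$, a polynomial of degree $j$. For $j<D$ and $v\in S$, its coefficients have absolute value at most $\exp O(D)$. It is a product of $O(\log D)$ factors, each of which maps torsion points to torsion points. Therefore
\begin{equation}\label{small}
|e_j(\xi)|_v\le\exp O(\log D)\qquad(\xi\in\Phi_{\tor}).
\end{equation}
Let $\mathcal W$ be the $\F_p$-span of the products $e_{j_0}(Z_0)\cdots e_{j_n}(Z_n)$ with all $j_i<D$. It has $p^{D^{n+1}}$ elements.

Give the $Z_i$ positive weights $w_i$, linearly independent over $\Q$, and order the monomials by weight. Divide each element of $\mathcal W$ by $(Z_0-x)^k$ and $f^k$, whose leading coefficients are units. The remainder lies in $\OO[Z_0,\dots,Z_n]$. It involves only monomials of weight $O(D)$ which are divisible by neither leading monomial. Since $f$ does not involve $Z_0$, there are $O(k^2D^{n-1})$ such monomials.

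To bound the coefficients, scale the weights so that, for each $v\in S$, the leading terms of $Z_0-x$ and $f$ dominate in the $v$-adic Gauss norm with radii $\exp(w_i)$. Division does not increase these norms. So the coefficients of the remainder have absolute value at most $\exp O(D)$ at each $v\in S$, and there are at most $\exp O(D)$ such elements of $\OO$. Thus there are at most $\exp O(k^2D^n)$ remainders, which is less than $\#\mathcal W$ for large $k$.

Consequently some nonzero $\Pi\in\mathcal W$ lies in the ideal $((Z_0-x)^k,f^k)$ of $\OO[Z_0,\dots,Z_n]$. By \eqref{dense} there is $\xi$ with $\Pi(P(\xi))\ne0$ and $\nu(x-\xi)\ge\eta$. By Step 1, $(x-\xi)^k$ divides $\Pi(P(\xi))$. All conjugates of $P(\xi)$ have torsion coordinates, so \eqref{small} gives
$$k\eta\le\nu(\Pi(P(\xi)))\le O(\log k).$$
This is false for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
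The hypothesis on $\Gamma$ passes to submodules. By Proposition~\ref{reduction} and a translation, it suffices to show that any $X$ which meets $\Gamma$ locally meets $\Gamma$. For this we may enlarge $K$ and $S$.

Let $\gamma_1,\dots,\gamma_m$ generate $\Gamma$, and choose $a\ne0$ with $\Phi_a(\gamma_j)=u_j(x)$ and $u_j\in\End(\Phi)^g$ for all $j$. Since $\Phi_a(\Gamma)$ has finite index, we may translate $X$ by a point of $\Gamma$ and assume that it meets $\Phi_a(\Gamma)$ locally. Pulling back by $(z_j)\mapsto\sum u_j(z_j)$, we reduce to $\Gamma=(\Phi(R)x)^m$. If $x$ is torsion, then $\Gamma$ is finite and we are done.

Otherwise, take $S$ large. By compactness there are $a_1,\dots,a_m\in\widehat R$ with $(\Phi_{a_j}(x))_j\in X(\widehat\OO)$. Both $\widehat R$ and $\widehat R/R$ are torsion-free, so $R+\sum Ra_j$ has a basis of the form $1,b_1,\dots,b_n$. Write $a_j=c_{j0}+\sum_ic_{ji}b_i$ with $c_{ji}\in R$. By Proposition~\ref{independence}, the equations of $X$ vanish identically at the point with coordinates $\Phi_{c_{j0}}(x)+\sum_i\Phi_{c_{ji}}(Z_i)$. Setting all $Z_i=0$ gives a point of $X(K)\cap\Gamma$.
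\end{proof}

\section{A local-global principle for Frobenius-stable groups}\label{sec stable}

In this section $G$ is $\bG_a^g$ or $\bG_m^g$, and in both cases we write the group law additively. On $\bG_m^g$ the map $F$ is multiplication by $q$, so every subgroup is $F$-stable.

\begin{thm}\label{stable}
Let $\Gamma\subseteq G(K)$ be a finitely generated $\Z[F]$-submodule. If a subvariety $X\subseteq G$ meets a coset of $\Gamma$ in $G(K)$ locally, then it meets that coset.
\end{thm}

The use of Cartier operators to recognize global solutions by a finite automaton goes back to Derksen \cite{Derksen}; see also \cite{AB,BGM}. We show that solutions at the $\F_{q^n}$-points of the base curve are recognized in the same way. The computation is a form of the trace formula in \cite{Anderson}. A pumping argument then produces a global solution.

After a translation the coset is $\Gamma$ itself. Take $S$ as large as the hypothesis requires. Choose $z\in K$ with $dz\ne0$, and enlarge $S$ to contain the poles of $z$ and the zeros of $dz$. Put $\theta=z+u^p$, where $u\in\OO$ has a pole of large order at each place of $S$. Then $\OO$ is finite \'etale over $\F_q[\theta]$, so each $c\in\OO$ can be written uniquely as
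$$c=\sum_{0\le i<q}\theta^i\,\cC_i(c)^q,\qquad\cC_i(c)\in\OO.$$
We let the $\F_q$-linear operators $\cC_i$ act on $\OO[G]$ through the coefficients.

Let $\gamma_1,\dots,\gamma_s$ generate $\Gamma$, and put $\Sigma=\{\sum e_i\gamma_i:0\le e_i<q\}$. For a word $w=d_0\cdots d_{n-1}$ in the alphabet $\Sigma$, put $|w|=n$ and $[w]=\sum F^id_i$. We have $\Gamma=\Sigma+F\Gamma$, and for $n\ge1$ every class in $\Gamma/(F^n-1)\Gamma$ contains some $[w]$ with $|w|=n$.

For $d\in\Sigma$ and $f\in\OO[G]$, put $\Delta_{d,i}f=\cC_i(f(d+\cdot\,))$. For $j=\sum j_iq^i<q^n$ written in base $q$, put $\Delta_{w,j}=\Delta_{d_{n-1},j_{n-1}}\cdots\Delta_{d_0,j_0}$. By induction on $n$,
\begin{equation}\label{expansion}
f([w]+F^ny)=\sum_{0\le j<q^n}\theta^j\,(\Delta_{w,j}f)(y)^{q^n}\qquad(y\in G(\Kbar)).
\end{equation}

\begin{lemma}\label{finite}
Every finite subset of $\OO[G]$ lies in a finite $\F_q$-subspace which is stable under all the $\Delta_{d,i}$.
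\end{lemma}

\begin{proof}
Let $\|f\|$ be the maximum of $|c|_v$ over $v\in S$ and the coefficients $c$ of $f$. The $\theta^i$ with $i<q$ form a basis of $K_v$ over the complete field $K_v^q$, so $\|\cC_if\|\le C\|f\|^{1/q}$ for a constant $C$. The given set lies in the $\OO$-span of finitely many monomials, which we may choose so that this span is translation invariant. On the span we have $\|\Delta_{d,i}f\|\le C'\|f\|^{1/q}$. Hence a ball of large radius in it is stable, and such a ball is finite.
\end{proof}

Fix a finite set $E\subset\OO[G]$. Call a word $w$ of length $n\ge1$ \emph{good} if $f([w])$ vanishes at every $\F_{q^n}$-point of $\operatorname{Spec}\OO$ for every $f\in E$.

\begin{lemma}\label{regular}
There is a homomorphism $\mu$ from the monoid of words to a finite monoid such that the goodness of a nonempty word $w$ depends only on $\mu(w)$.
\end{lemma}

\begin{proof}
Let $(\omega_l)$ be a basis of $\OO$ over $\F_q[\theta]$, and let $(\omega_l^*)$ be its dual basis for the trace. For geometric points $P,P'$ in the same fiber of $\theta$, the sum $\sum_l\omega_l(P)\omega_l^*(P')$ is $1$ if $P=P'$ and $0$ otherwise. Put $Q=q^{|w|}$. Then at a point $P$ with $\theta(P)\in\F_Q$, the function $\sum_l\omega_l(\omega_l^*)^Q$ equals $1$ if $P$ is $\F_Q$-rational and $0$ otherwise. The matrix $(\omega_k(P))$ is invertible on each fiber. Therefore $w$ is good if and only if all the polynomials
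$$H_{f,k}=\sum_l\Tr\bigl(\omega_k\omega_l(\omega_l^*)^Qf([w])\bigr)\in\F_q[\theta]$$
vanish on $\F_Q$.

A polynomial $\sum h_i\theta^i$ vanishes on $\F_Q$ if and only if
\begin{equation}\label{fold}
\sum_{s\ge0}h_{j+s(Q-1)}=0\qquad(0\le j<Q).
\end{equation}
We have $\deg H_{f,k}=O(Q)$ uniformly in $w$. So for these polynomials the sum may be restricted to $s\le s_0$, with $s_0$ independent of $w$. By \eqref{expansion},
$$\theta^sH_{f,k}=\sum_{0\le j<Q}\theta^j\Bigl(\sum_l\Tr\bigl(\omega_l^*\cdot\Delta_{w,j}(\theta^s\omega_k\omega_lf)(0)\bigr)\Bigr)^Q,$$
where $0$ is the identity of $G$. Hence the coefficient $h_{j+s(Q-1)}$ of $H_{f,k}$ is the coefficient of $\theta^s$ in the inner sum indexed by $j$.

By Lemma~\ref{finite}, choose a finite stable space $V$ containing all $\theta^s\omega_k\omega_lf$ with $s\le s_0$ and $f\in E$. Then the conditions \eqref{fold} depend only on the set
$$\mu(w)=\{\Delta_{w,j}|_V:0\le j<Q\}\subseteq\End(V).$$
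Finally, $\mu(ww')=\{\Delta'\Delta:\Delta\in\mu(w),\ \Delta'\in\mu(w')\}$.
\end{proof}

Call $E$ \emph{locally soluble} if it has a common zero in $\Gamma$ modulo each nonzero ideal of $\OO$.

\begin{lemma}\label{pump}
If $E$ is locally soluble, then it has a common zero $y\in G(\Kbar)$ with $F^by\in\Gamma$ for some $b\ge0$.
\end{lemma}

\begin{proof}
There are good words of every length $n\geq 1$, because there are finitely many $\F_{q^n}$-points and $(F^n-1)\Gamma$ reduces to the identity at each of them. Let $M$ be the size of the monoid in Lemma~\ref{regular}, and take a good word of length $M!$. Two of its first $M+1$ prefixes have the same image under $\mu$. So the word is $uev$, with $\mu(ue)=\mu(u)$ and $1\le|e|\le M$. All the words $ue^mv$ with $m\ge1$ are then good.

Put $a=|u|$, $b=|v|$ and $\delta=|e|$. Since $\delta$ divides $M!$, it divides $a+b$. Thus the lengths $n_m=a+b+m\delta$ run through all large multiples of $\delta$. Choose $z\in G(\Kbar)$ with $F^\delta z-z=[e]$, and put $z'=F^{-b}(z+[v])$. Then
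$$[ue^mv]=[u]-F^az+F^{n_m}z'.$$
Let $y=[u]-F^az+z'$. We have $F^by=F^b[u]+[v]-[e^{(a+b)/\delta}]\in\Gamma$.

Let $\OO'\subset\Kbar$ be a finitely generated $\OO$-algebra with $z,z'\in G(\OO')$. Every $\F_q$-homomorphism $P\colon\OO'\to\overline\F_q$ has image in some $\F_{q^{n_m}}$. It then sends $y$ and $[ue^mv]$ to the same point, so $P(f(y))=0$ for $f\in E$. By the Nullstellensatz, $f(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Let $E_0$ be a locally soluble set of equations for $X$. Suppose that $E_m$ is locally soluble. Since $\Gamma=\Sigma+F\Gamma$, there is $d_m\in\Sigma$ such that $E_m$ has a zero in $d_m+F\Gamma$ modulo each nonzero ideal. Put $E_{m+1}=\{\Delta_{d_m,i}f:f\in E_m,\ 0\le i<q\}$. By \eqref{expansion}, if $\gamma\in\Gamma$ and $c^q$ divides $f(d_m+F\gamma)$, then $c$ divides each $(\Delta_{d_m,i}f)(\gamma)$. So $E_{m+1}$ is locally soluble. Again by \eqref{expansion}, the map $y\mapsto d_m+Fy$ sends zeros of $E_{m+1}$ in $G(\Kbar)$ to zeros of $E_m$.

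By Lemma~\ref{finite}, $E_m=E_{m'}$ for some $m<m'$. Hence the map $y\mapsto[d_m\cdots d_{m'-1}]+F^{m'-m}y$ preserves the zeros of $E_m$. Applying it $b$ times to the zero given by Lemma~\ref{pump}, we get a zero $\gamma\in\Gamma$ of $E_m$. Then $[d_0\cdots d_{m-1}]+F^m\gamma$ lies in $X(K)\cap\Gamma$.
\end{proof}

\section{Proof of Theorems~\ref{classification} and \ref{cosetfree}: the positive cases}\label{sec positive}

We use the Mordell--Lang theorem for Frobenius-stable groups. It is due to Moosa and Scanlon \cite[Theorem 7.8]{MS} for $\bG_m^g$, and to Ghioca \cite{Ghioca} for $\bG_a^g$ (Theorem 2.7 of the arXiv version, with $\phi_t=F$). The correction to \cite{Ghioca} made in \cite{GY} concerns groups which are not Frobenius-stable, and does not affect this statement.

\begin{thm}[Moosa--Scanlon, Ghioca]\label{Fsets}
Let $\Gamma$ be a finitely generated subgroup of $G(K)=\bG_m^g(K)$, or a finitely generated $\F_q[F]$-submodule of $G(K)=\bG_a^g(K)$. For every subvariety $X\subseteq G$, the set $X(K)\cap\Gamma$ is a finite union of sets
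\begin{equation}\label{Fset}
\{z_0+F^{\delta n_1}z_1+\cdots+F^{\delta n_k}z_k:\bn\in\N^k\}+\Lambda,
\end{equation}
where $z_i\in G(\Kbar)$, $\delta\ge1$, and $\Lambda$ is an $F$-stable subgroup of $\Gamma$.
\end{thm}

The cited statements allow a different $\delta$ for each summand. By splitting the $n_i$ into residue classes we may take a common $\delta$, divisible by any given positive integer.

\begin{prop}\label{positive exponents}
Let $C$ be a polynomial ring in one variable over a finite field. Let $C[T]$ be a domain, finite over $C$, with $T\neq0$. Assume that the minimal polynomial of $T$ has $0$ as a simple root modulo some maximal ideal of $C$. Let $M$ be a finitely generated $C$-module, let $m_0\in M$ and $\delta\ge1$, and let $\ell_1,\dots,\ell_k\colon C[T]\to M$ be $C$-linear. Put
$$\sigma(\bn)=m_0+\sum_i\ell_i(T^{\delta n_i})\qquad(\bn\in\N^k).$$
If $\sigma$ takes a value in $NM$ for every nonzero $N\in C$, then it takes the value $0$.
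\end{prop}

\begin{proof}
The hypothesis implies that the minimal polynomial is separable. Let $L$ be its splitting field, and let the $\pi_j$ be the $\delta$-th powers of its roots. At a prime of $L$ above the given maximal ideal, exactly one $\pi_j$ vanishes. By conjugation, for each $j$ there is such a prime $\mathfrak P_j$ at which $\pi_j$ vanishes and the other $\pi_{j'}$ are units.

Take a sequence of $\bn$ along which $\sigma(\bn)\to0$ in the profinite topology of $M$. Pass to a subsequence and absorb the constant $n_i$ into $m_0$. We may then assume that all $n_i\to\infty$ and that $\bn\to\boldsymbol\nu$ in $\widehat\Z^k$.

Write $M=M_{\tor}\oplus C^e$. The powers of $T$ are eventually periodic modulo each $N\neq0$. So there is $D_0$ such that the torsion component of $\sigma(\bmm)$ vanishes whenever $\bmm\equiv\boldsymbol\nu\pmod{D_0}$ and all $m_i\ge D_0$. By separability the free component has the form
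$$\sigma_0(\bmm)=c_0+\sum_{i,j}c_{ij}\pi_j^{m_i},\qquad c_0,c_{ij}\in L^e,$$
and this expression makes sense for all $\bmm\in\Z^k$.

For each $D\ge1$, apply Theorem~\ref{stable} over $L$ to the multiplicative coset $\{(\pi_j^{m_i})_{i,j}:\bmm\equiv\boldsymbol\nu\bmod D\}$. We obtain a sequence of $\bmm\in\Z^k$ with $\sigma_0(\bmm)=0$ and $\bmm\to\boldsymbol\nu$. After passing to a subsequence, there is a set $I$ of indices such that $m_i$ is bounded above for $i\in I$ and $m_i\to+\infty$ for $i\notin I$. We may also assume that each difference $m_i-m_{i'}$ is constant or tends to $\pm\infty$.

Fix $j$ and take limits at $\mathfrak P_j$. For $j'\ne j$ we have $\pi_{j'}^{m_i}-\pi_{j'}^{n_i}\to0$. Moreover $\pi_j^{n_i}\to0$ for all $i$, and $\pi_j^{m_i}\to0$ for $i\notin I$. Since $\sigma_0(\bmm)-\sigma_0(\bn)\to0$, we get
\begin{equation}\label{cluster}
\sum_{i\in I}c_{ij}\pi_j^{m_i}\to0.
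\end{equation}
In each coordinate of this sum, combine the terms whose exponents have constant differences. If some combined term were nonzero, the nonzero one with least exponent would eventually dominate. Its exponent is bounded above, so its absolute value is bounded below, contradicting \eqref{cluster}. Hence the sum in \eqref{cluster} is exactly zero, for every $j$.

We may therefore add the same integer to all $m_i$ with $i\in I$ and still have $\sigma_0(\bmm)=0$. Take $\bmm$ far along the sequence and add a large multiple of $D_0$. The result lies in $\N^k$ and is a zero of $\sigma$.
\end{proof}

From now on let $B=\F_p[F]$, which is the center of $\F_q\{\tau\}$. Division with remainder shows that $\F_q\{\tau\}$ is a finitely generated left $\F_p[c]$-module for each nonscalar $c\in\F_q\{\tau\}$.

\begin{prop}\label{hasse}
Let $\Phi\colon R\to\F_q\{\tau\}$ be a Drinfeld module. Assume either that $\Phi$ satisfies condition \textup{(iii)} of Theorem~\ref{classification}, or that $\Phi$ is ordinary and $X$ is coset-free. If $X$ meets a finitely generated $\Phi(R)$-module $\Gamma\subseteq K^g$ locally, then it meets $\Gamma$.
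\end{prop}

\begin{proof}
In the first case put $c=\Phi_a$, $C=\F_p[c]$ and $T=F^e$. Up to a scalar, the minimal polynomial of $T$ over $C$ is $Z+b_2Z^2+\cdots+b_dZ^d-c$. It has $0$ as a simple root modulo $c$.

In the second case put $C=\Phi(R)$ and $T=F$. The characteristic polynomial of $F$ is a power of its minimal polynomial, and its reduction modulo $\mathfrak p$ vanishes at $0$ to order equal to the height \cite[Chapter 4]{Papikian}. So in both cases $C$ and $T$ satisfy the hypothesis of Proposition~\ref{positive exponents}.

Let $\Gamma'$ be the $\F_q\{\tau\}$-module generated by $\Gamma$. It is finitely generated over $B$ and over $C$. For nonzero $N\in C$, the set $\Gamma+N\Gamma'$ is a finite union of cosets of the finitely generated $B$-module $N\Gamma'$. By Theorem~\ref{stable}, $X$ meets $\Gamma+N\Gamma'$. Hence one of the sets \eqref{Fset} which make up $X(K)\cap\Gamma'$ meets $\Gamma+N\Gamma'$ for all $N\ne0$. We may assume that $F^\delta$ is a power of $T$.

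In the first case $\Lambda$ is a $C$-module, because $C\subseteq B$. In the second case $\Lambda$ is finite, because $X$ contains a translate of its Zariski closure; after splitting the set we may take $\Lambda=0$. Let $\Gamma''\subset\Kbar^g$ be the $\F_q\{\tau\}$-module generated by $\Gamma$ and the $z_i$. Apply Proposition~\ref{positive exponents} with
$$M=\Gamma''/(\Gamma+\Lambda),\qquad m_0=z_0,\qquad\ell_i(u)=u(z_i).$$
It shows that the set \eqref{Fset} meets $\Gamma$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}$\Rightarrow$\textup{(i)} in Theorem~\ref{classification}, and of Theorem~\ref{cosetfree}\textup{(a)}]
The implication follows from Propositions~\ref{hasse} and \ref{reduction}, applied to translates of $X$.

Now let $\Phi$ be isotrivial. The hypothesis of Proposition~\ref{reduction} can be checked after a finite extension of $K$ and a rescaling of the coordinates. So we may assume that $\Phi$ is defined over $\F_q$. The ordinary case then follows from Proposition~\ref{hasse}. If $\Phi$ is supersingular, then $\Phi_{\mathfrak p}=u\tau^m$ with $u\in\F_q^*$ and $m\geq 1$. Some power of $\Phi_{\mathfrak p}$ is a power of $F$, so (iii) holds and Proposition~\ref{hasse} applies again.
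\end{proof}

\section{Proof of Theorems~\ref{classification} and \ref{cosetfree}: the counterexamples}\label{sec negative}

We first show that the simple root in Proposition~\ref{positive exponents} is essential. Let $\Z'=\prod_{\ell\ne p}\Z_\ell$. If $Q>1$ is a power of $p$, then $Q^\kappa\in\Z'$ is defined for every $\kappa\in\widehat\Z$.

\begin{lemma}\label{powers}
If $\kappa_1,\dots,\kappa_n\in\widehat\Z$ are distinct modulo $\Z$, then the $Q^{\kappa_i}$ are linearly independent over $\Q$ in $\Z'\otimes\Q$.
\end{lemma}

\begin{proof}
Suppose $\sum a_iQ^{\kappa_i}=0$. We may assume that the $a_i$ are nonzero integers and that $\kappa_1=0$. Choose $A$ with $Q^A>2\sum|a_i|$. Then choose $N>A$ such that no $\kappa_i-\kappa_j$ with $i\neq j$ is congruent modulo $N$ to an integer in $[-A,A]$. The least nonnegative residues $r_i$ of the $\kappa_i$ are at most $N-A$ and differ pairwise by more than $A$. So $\sum a_iQ^{r_i}$ is nonzero and has absolute value less than $Q^N/2$. But it is divisible by $Q^N-1$.
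\end{proof}

\begin{prop}\label{negative exponents}
Let $c\in\F_p[T]$ be a nonzero multiple of $T^2$ whose exponents have greatest common divisor $1$. Put $C=\F_p[c]$ and $\cP=\{0,1,T,T^2,\dots\}$. Then for some $m$ there is a coset $Y$ of a $C$-submodule of $\F_p[T]^m$ such that $Y\cap\cP^m=\emptyset$, while $Y+N\F_p[T]^m$ meets $\cP^m$ for every nonzero $N\in C$.
\end{prop}

\begin{proof}
We construct an exponential equation with a family of solutions in negative exponents. Their limit is also a limit of approximate solutions in positive exponents, but not of exact ones.

\emph{Step 1: the conjugates of $T$.} Let $\LL$ be an algebraic closure of $\F_p(T)$, and let $\pi_1,\dots,\pi_r\in\LL$ be the roots of $c(Z)=c(T)$. They are distinct, since $c'\neq0$. Since $c$ has no linear term,
\begin{equation}\label{trace}
\pi_1^{-1}+\cdots+\pi_r^{-1}=0.
\end{equation}
Let $h$ be the order of $c$ at $T=0$. The poles of $\pi_j$ are those of $c$, and there $v(\pi_j)=v(c)/r$. At a zero of $\pi_j$ we have $v(\pi_j)=v(c)/h$. It follows that
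\begin{equation}\label{zeros}
\text{for $i\ne j$, $\pi_i$ has a zero at which $\pi_j$ is a unit.}
\end{equation}
Otherwise $\pi_j/\pi_i$ would have no pole, so it would be a constant $\zeta$ with $c(\zeta Z)=c(Z)$. The condition on the exponents would force $\zeta=1$.

Extend each map $n\mapsto\pi_j^n$ to a homomorphism $\Q\to\LL^*$. Let $V_j$ be the $\overline\F_p$-span of the $\pi_j^n$ with $n\in\Q_{<0}$, and let $V^-=\sum_jV_j$. Let $V^+$ be the span of all $\pi_j^n$ with $n\in\Q_{\ge0}$ and $1\le j\le r$. By \eqref{zeros}, $V_i\cap V_j=0$ for $i\ne j$. Also $V^-\cap V^+=0$, since an element of both vanishes at the poles of $c$ and is regular everywhere else.

\emph{Step 2: an extremal relation.} For $\bmm\in\Q^d$ put $\pi_j^{\otimes\bmm}=\pi_j^{m_1}\otimes\cdots\otimes\pi_j^{m_d}$, with tensor products taken over $\overline\F_p$. For fixed $j$ these tensors are linearly independent. Call $\pi_j^{\otimes\bmm}$ a \emph{negative monomial of depth $d$} if all $m_l<0$.

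By \eqref{trace}, the negative monomials of depth $1$ are linearly dependent. Those of a given depth $d\ge r-1$ are independent. To see this, fix $j$ and assign a different tensor factor to each $i\ne j$. In that factor apply a linear map which is the identity on $V_j$ and zero on $V_i$. This isolates the terms involving $\pi_j$.

Let $d$ be the largest depth at which there is a dependence, and choose a dependence
\begin{equation}\label{circuit}
\sum_{i=1}^kb_i\,\alpha_i^{\otimes\bmm_i}=0
\end{equation}
of depth $d$ with $k$ minimal. Here $b_i\in\overline\F_p^{\,*}$, $\alpha_i\in\{\pi_1,\dots,\pi_r\}$, and the pairs $(\alpha_i,\bmm_i)$ are distinct. The $\alpha_i$ are not all equal. Raising \eqref{circuit} to a power of $p$, we may assume that the entries of the $\bmm_i$ have a common denominator $D$ prime to $p$.

Let $L\subset\LL$ be a global field containing the $b_i$ and the $\pi_j^{1/D}$. Enlarge its constant field $\F_Q$ so that $D\mid Q-1$ and all zeros of $c$ have degree one. By linear disjointness, \eqref{circuit} holds in the $d$-th tensor power of $L$ over $\F_Q$. So we may apply to it any map $x_1\otimes\cdots\otimes x_d\mapsto\prod x_l^{Q^{s_l}}$ with $s_l\in\N$.

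\emph{Step 3: approximate solutions.} We use two copies of \eqref{circuit}. For $i\le k$ put $b_{k+i}=-b_i$ and $\alpha_{k+i}=\alpha_i$. Define vectors $(m_{iu})_u$ and $(m_{k+i,u})_u$ in $\Q^{2d}$ to be $(\bmm_i,0)$ and $(0,\bmm_i)$ respectively. For $i\le2k$ put $\mu_i=\sum_um_{iu}$. Consider the $C$-linear map
$$\cL\colon\F_p[T]^{2k}\to L,\qquad\cL(f_1,\dots,f_{2k})=\sum_{i=1}^{2k}b_i\alpha_i^{\mu_i}f_i(\alpha_i).$$
The same formula defines $\cL$ on Laurent polynomials. We write $T^{\bn}=(T^{n_i})_i$. By Step 2, the integers
$$n_i(\mathbf s)=\sum_{u=1}^{2d}m_{iu}(Q^{s_u}-1)\qquad(\mathbf s\in\N^{2d})$$
satisfy $\cL(T^{\bn(\mathbf s)})=0$.

Fix $\kappa_1,\dots,\kappa_{2d}\in\widehat\Z$ distinct modulo $\Z$. Let $s_u\to+\infty$ with $s_u\to\kappa_u$ in $\widehat\Z$. Then $\bn(\mathbf s)$ tends to some $\boldsymbol\nu\in\widehat\Z^{2k}$, and
\begin{equation}\label{limit}
\mu_i+\nu_i=\sum_um_{iu}Q^{\kappa_u}\quad\text{in }\Z'\otimes\Q.
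\end{equation}
By Lemma~\ref{powers}, the $2k$ pairs $(\alpha_i,\mu_i+\nu_i)$ are distinct.

Call a sequence of $\bn\in\N^{2k}$ \emph{admissible} if all $n_i\to+\infty$ and $\bn\to\boldsymbol\nu$. Along such a sequence, $\cL(T^\bn)\to0$ at every place $v$ of $L$ with $v(c)\ge0$. Indeed, if $\alpha_i$ is a unit at $v$, then $\alpha_i^{n_i}$ and $\alpha_i^{n_i(\mathbf s)}$ have the same limit. This settles the case $v(c)=0$, in which all the $\alpha_i$ are units. If $v(c)>0$, then $v$ has residue field $\F_Q$. So the $i$-th term tends to the residue of $b_i\alpha_i^{\mu_i}$ if $\alpha_i$ is a unit, and to $0$ otherwise. The limits of the terms $i$ and $k+i$ therefore cancel.

The image of $\cL$ on $\F_p[T]^{2k}$ is a $C$-submodule of a fractional ideal of the integral closure of $C$ in $L$. By the theory of elementary divisors, the places just considered induce the profinite topology on it. So for each nonzero $N\in C$, every admissible sequence eventually satisfies
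\begin{equation}\label{approx}
T^\bn\in\ker\cL+N\F_p[T]^{2k},
\end{equation}
where the kernel is taken in $\F_p[T]^{2k}$.

\emph{Step 4: no admissible sequence satisfies $\cL(T^\bn)=0$.} Suppose that one does. We may assume that the pairs $(\alpha_i,\mu_i+n_i)$ are distinct throughout. Apply Theorem~\ref{Fsets} over $L$ to the group $\prod_i\alpha_i^\Z\cong\Z^{2k}$. It shows that the solutions in $\Z^{2k}$ form a finite union of sets $\{\mathbf c_0+\sum_lQ^{\delta s_l}\mathbf c_l:s_l\in\N\}+\Lambda$, with $\mathbf c_l\in\Q^{2k}$ and $\Lambda$ a subgroup. We may assume that our sequence lies in one of them.

We claim that $\Lambda=0$. If $\mathbf h\in\Lambda$, then $\sum_ib_i\alpha_i^{\mu_i+n_i}(\alpha_i^{h_i})^s=0$ for all $s\in\Z$. Suppose $h_i\ne0$. By independence of characters, the terms $b_{i'}\alpha_{i'}^{\mu_{i'}+n_{i'}}$ with $\alpha_{i'}^{h_{i'}}=\alpha_i^{h_i}$ add up to zero. By \eqref{zeros} they all have $\alpha_{i'}=\alpha_i$, and their exponents are distinct. This is impossible.

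Pass to a subsequence and merge the powers of $Q$ whose exponents have constant differences. We obtain fixed $c_{il}\in\Q$ such that
$$\mu_i+n_i=\sum_{l=0}^ec_{il}Q^{\sigma_l},$$
where $\sigma_0=0$, $\sigma_{l+1}-\sigma_l\to+\infty$, and $\sigma_l\to\lambda_l$ in $\widehat\Z$. Put $\mathbf c^i=(c_{i0},\dots,c_{ie})$. The pairs $(\alpha_i,\mathbf c^i)$ are distinct. We claim that
\begin{equation}\label{tensor}
\sum_{i=1}^{2k}b_i\,\alpha_i^{\otimes\mathbf c^i}=0.
\end{equation}
Take a finite extension $L'/L$ which contains all $\alpha_i^{c_{il}}$ and has a place of degree one, and let $\F_{Q^f}$ be its constant field. Passing to a subsequence and multiplying the $c_{il}$ by fixed powers of $Q$, we may assume $f\mid\sigma_l$ for all $l$. The $\F_{Q^f}$-span $W$ of the $\alpha_i^{c_{il}}$ has a basis with distinct valuations at that place. Once the gaps $\sigma_{l+1}-\sigma_l$ are large, the map $x_0\otimes\cdots\otimes x_e\mapsto\prod x_l^{Q^{\sigma_l}}$ sends the resulting basis of the tensor power of $W$ over $\F_{Q^f}$ to elements with distinct valuations. So this map is injective, and \eqref{tensor} follows from $\cL(T^\bn)=0$.

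Let $\cN_i=\{l:c_{il}<0\}$ and $J_u=\{l:\lambda_l-\kappa_u\in\Z\}$. The $J_u$ are disjoint. By \eqref{limit} and Lemma~\ref{powers},
$$m_{iu}=\sum_{l\in J_u}c_{il}Q^{\lambda_l-\kappa_u}.$$
Hence $\cN_i$ meets each of $J_1,\dots,J_d$ if $i\le k$, and each of $J_{d+1},\dots,J_{2d}$ if $i>k$.

Let $I=\{i:\cN_i=\cN_1\}$. Since $V^-\cap V^+=0$, the terms of \eqref{tensor} with $i\in I$ add up to zero. Write this relation as
$$\sum_{i\in I}b_i\,\beta_i\otimes\rho_i=0,$$
where the negative monomial $\beta_i$ consists of the factors indexed by $\cN_1$, and $\rho_i$ consists of the others. If we collect the terms with the same $\beta_i$, each resulting coefficient is nonzero, because the pairs $(\alpha_i,\mathbf c^i)$ are distinct. Applying a suitable linear form to these coefficients gives a nontrivial dependence among negative monomials of depth $\#\cN_1$. By the maximality of $d$, we have $\#\cN_1\le d$. Thus $\cN_1$ has exactly $d$ elements and lies in $J_1\cup\cdots\cup J_d$. It follows that $I\subseteq\{1,\dots,k\}$.

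By the minimality of $k$, we have $I=\{1,\dots,k\}$, the $\beta_i$ are distinct, and a linear form which kills one $\rho_i$ kills them all. So the $\rho_i$ are proportional. Choose $i\le k$ with $\alpha_i\ne\alpha_1$. For $l\notin\cN_1$ the quotient $\alpha_1^{c_{1l}}/\alpha_i^{c_{il}}$ is constant, so $c_{1l}=0$ by \eqref{zeros}. Therefore $\mu_1+n_1<0$, which contradicts $n_1\to+\infty$.

\emph{Step 5: the coset.} By Step 4 there is $D_0\ge1$ such that $\cL(T^\bn)\neq0$ whenever $\bn\equiv\boldsymbol\nu\pmod{D_0}$ and all $n_i\ge D_0$. These tuples $T^\bn$ are exactly the elements of $\cP^{2k}$ in one residue class modulo $T^{D_0}(T^{D_0}-1)$. Let $Y$ be the intersection of this class with $\ker\cL$. Then $Y\cap\cP^{2k}=\emptyset$. Every nonzero element of $C$ has a nonzero multiple $N\in C$ which is divisible by $T^{D_0}(T^{D_0}-1)$. For such $N$, \eqref{approx} shows that $Y+N\F_p[T]^{2k}$ meets $\cP^{2k}$. In particular $Y$ is nonempty, so it is a coset of a $C$-submodule.
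\end{proof}

To turn this into a subvariety, fix a nonconstant $x\in\OO$. An element $u\in\F_q\{\tau\}$ is determined by $u(x)$.

\begin{lemma}\label{detect}
Let $u\in\F_q\{\tau\}$.
\begin{enumerate}
\item[(a)] We have $u\in B$ if and only if $u(x^p)=u(x)^p$ and $u(\omega x)=\omega u(x)$, where $\omega$ generates $\F_q^*$.
\item[(b)] We have $u(x^{p+1})=u(x)^{p+1}$ if and only if $u=0$ or $u$ is a power of $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions in (a) say that $u$ commutes with $\tau$ and $\omega$, that is, that $u$ is central. In (b), suppose that $u\ne0$ satisfies the equation, and let $u_i\tau^i$ be its lowest term. Then $u_i=u_i^{p+1}$, so $u_i=1$. If $u_j\tau^j$ were the next nonzero term, then $u(x)^{p+1}$ would contain $u_jx^{p^{i+1}+p^j}$. This monomial does not occur in $u(x^{p+1})$. The converse is clear.
\end{proof}

In the proofs below we construct a variety and a coset of a finitely generated $\Phi(R)$-module which are disjoint but meet locally with $S'=S$. After a translation, Proposition~\ref{reduction} then gives $X(\A_K)\cap\Gammabar\ne\emptyset$ and $X(K)\cap\Gamma=\emptyset$. Note that $\OO/I$ is a finite $\F_q\{\tau\}$-module for each nonzero ideal $I$. So it is killed by some nonzero element of any given infinite subring.

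\begin{proof}[Proof of Theorem~\ref{cosetfree}\textup{(b)}]
Apply Proposition~\ref{negative exponents} to $c=\Phi_t$, and write $Y=\bz_0+\sum_lC\bz_l$. Put $Y'=\bz_0+\sum_l\F[c]\bz_l\subseteq\F[T]^m$. An $\F_p$-linear projection of $\F$ onto $\F_p$ shows that $Y'\cap\F_p[T]^m=Y$. The points
$$\bigl(u_i(x),u_i(x^{p+1})\bigr)_{i\le m},\qquad(u_i)\in Y',$$
form a coset of a finitely generated $\Phi(R)$-submodule of $\OO^{2m}$. Let $X$ be the $m$-th power of the curve $y_2=y_1^{p+1}$. This curve is irreducible, contains $0$, and is not a group, so $X$ is coset-free. By Lemma~\ref{detect}(b), $X$ is disjoint from the coset. It meets the coset locally, because $Y$ meets $\cP^m$ modulo every nonzero $N\in C$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{classification}]
Clearly (i) implies (ii). We assume that (iii) fails and show that (ii) fails. The ring $D=\Phi(R)[F]$ is a commutative domain, finite over both $\Phi(R)$ and $B$. Put
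$$C=\Phi(R)\cap B,\qquad\bx=(x,x^p,\omega x,x^{p+1}),$$
and let $H\subset\bG_a^4$ be defined by $y_2=y_1^p$ and $y_3=\omega y_1$. By Lemma~\ref{detect}(a), $\Phi_a(\bx)\in H$ if and only if $\Phi_a\in C$.

\emph{Case 1: $C=\F_p$.} Choose a prime number $\ell$ larger than $[\F:\F_p]$ and larger than the ranks of $D$ over $\Phi(R)$ and over $B$. In the profinite completion of each of $R$, $B$ and $D$, let $\epsilon$ be the idempotent which is $1$ exactly at the maximal ideals whose residue degree over $\F_p$ is divisible by $\ell$. The residue field extensions from $R$ or $B$ to $D$ have degree less than $\ell$. So the three idempotents have the same image in $\widehat D$.

Let $N\in R$ be the product of $t$ and an irreducible polynomial of degree $\ell$. Consider the coset
$$\{\Phi_a(\bx):a\in R,\ a\equiv\epsilon\bmod N\}.$$
Such an $a$ is $0$ modulo one factor of $N$ and $1$ modulo the other. Hence $a\notin\F_p$, and the coset is disjoint from $H$. On the other hand, let $I$ be a nonzero ideal of $\OO$. If $a\in R$ and $b\in B$ are close enough to $\epsilon$, then $\Phi_a$ and $b$ act identically on $\OO/I$, and $b(\bx)\in H$. So $H$ meets the coset locally.

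\emph{Case 2: $C\ne\F_p$.} The fraction field of $C$ is a subfield of $\F_p(F)$ containing a nonconstant polynomial. By the polynomial form of L\"uroth's theorem, it equals $\F_p(c)$ for some $c\in B$. This $c$ is integral over $C$ and lies in the fraction field of $\Phi(R)$, so $c\in\Phi(R)$. Hence $C=\F_p[c]$.

Normalize $c$ to have no constant term and lowest coefficient $1$. Let $e$ be the greatest common divisor of its exponents as a polynomial in $F$, and put $T=F^e$. Since (iii) fails, $T^2$ divides $c$. Let $Y=\bz_0+\sum_{l=1}^nC\bz_l\subseteq\F_p[T]^m$ be given by Proposition~\ref{negative exponents}, and write $\bz_l=(z_{li})_{i\le m}$.

Let $\Gamma=(\Phi(R)\bx)^n$. Let $X$ consist of the points $(\mathbf y_1,\dots,\mathbf y_n)\in H^n$ such that, for each $i\le m$, the fourth coordinate of
$$z_{0i}(\bx)+\sum_{l=1}^nz_{li}(\mathbf y_l)$$
is the $(p+1)$-st power of the first. The points of $\Gamma\cap H^n$ are the $(a_l(\bx))_l$ with $a_l\in C$. By Lemma~\ref{detect}(b), such a point lies on $X$ if and only if $\bz_0+\sum a_l\bz_l\in\cP^m$. This never happens, so $X(K)\cap\Gamma=\emptyset$. It does happen modulo every nonzero $N\in C$, so $X$ meets $\Gamma$ locally.
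\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} B.~Adamczewski and J.~P.~Bell, \emph{On vanishing coefficients of algebraic power series over fields of positive characteristic}, Invent. Math. \textbf{187} (2012), 343--393.

\bibitem{Anderson} G.~W.~Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory \textbf{80} (2000), 291--303.

\bibitem{BBL} B.~Bartolome, Yu.~Bilu and F.~Luca, \emph{On the exponential local-global principle}, Acta Arith. \textbf{159} (2013), 101--111.

\bibitem{BWZ} R.~M.~Beals, J.~L.~Wetherell and M.~E.~Zieve, \emph{Polynomials with a common composite}, Israel J. Math. \textbf{174} (2009), 93--117.

\bibitem{BGM} J.~Bell, D.~Ghioca and R.~Moosa, \emph{Effective isotrivial Mordell--Lang in positive characteristic}, arXiv:2010.08579.

\bibitem{Creutz} B.~Creutz, \emph{Adelic Mordell--Lang and the Brauer--Manin obstruction}, arXiv:2510.25931.

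\bibitem{CV} B.~Creutz and J.~F.~Voloch, \emph{The Brauer--Manin obstruction for nonisotrivial curves over global function fields}, with an appendix by D.~R\"ossler, Algebra Number Theory \textbf{20} (2026), no.~1; arXiv:2308.13075.

\bibitem{Derksen} H.~Derksen, \emph{A Skolem--Mahler--Lech theorem in positive characteristic and finite automata}, Invent. Math. \textbf{168} (2007), 175--224.

\bibitem{Ghioca} D.~Ghioca, \emph{The isotrivial case in the Mordell--Lang theorem}, Trans. Amer. Math. Soc. \textbf{360} (2008), 3839--3856; arXiv:math/0601360.

\bibitem{GS} D.~Ghioca and T.~Scanlon, \emph{Algebraic equations on the ad\`elic closure of a Drinfeld module}, arXiv:1012.1825.

\bibitem{GY} D.~Ghioca and S.~Yang, \emph{The Mordell--Lang conjecture for semiabelian varieties defined over fields of positive characteristic}, arXiv:2306.03420.

\bibitem{MS} R.~Moosa and T.~Scanlon, \emph{$F$-structures and integral points on semiabelian varieties over finite fields}, Amer. J. Math. \textbf{126} (2004), 473--522.

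\bibitem{Papikian} M.~Papikian, \emph{Drinfeld modules}, Graduate Texts in Mathematics 296, Springer, 2023.

\bibitem{PV} B.~Poonen and J.~F.~Voloch, \emph{The Brauer--Manin obstruction for subvarieties of abelian varieties over function fields}, Ann. of Math. \textbf{171} (2010), 511--532.

\bibitem{Sun} C.-L.~Sun, \emph{Product of local points of subvarieties of almost isotrivial semi-abelian varieties over a global function field}, arXiv:1005.4998.

\bibitem{Sun2} C.-L.~Sun, \emph{A local-global criteria of affine varieties admitting points in rank-one subgroups of a global function field}, J. Th\'eor. Nombres Bordeaux \textbf{30} (2018), 59--79.

\end{thebibliography}

\end{document}
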